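\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[bookmarks]{hyperref}
\usepackage{setspace}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\begin{document}
\onehalfspacing
\title{Paging with dynamic capacity, one phase at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Peserico proved that, when memory capacity varies adversarially over time, all marking and all dynamically conservative paging algorithms achieve the best $(h,k)$-competitive ratio available to an online algorithm. His proof bounds the faults of the offline optimum through an account that distinguishes two kinds of phase and links each phase to the previous one. We give a shorter proof of the same theorem, with the same ratio, that needs neither device. It counts the optimum's \emph{evictions} instead of its faults. Every phase then pays for itself, by a single application of the pigeonhole principle.
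\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article simplifies the competitive analysis of paging in a memory of fluctuating size. We recall the classic problem (subsection~\ref{sub:paging}) and what is known of its dynamic version (subsection~\ref{sub:dynamic}), and then describe our contribution and the plan of the article (subsection~\ref{sub:results}).

\subsection{The classic problem}
\label{sub:paging}

A paging algorithm serves a sequence of page requests with a memory that has room for $k$ pages. Each request for an absent page is a \emph{fault}: the page must be loaded, and another may have to be evicted. Sleator and Tarjan~\cite{st} showed that, up to an additive constant, LRU\footnote{Least Recently Used: the victim is the page whose latest request is oldest.} and FIFO\footnote{First In First Out: the victim is the page that has been in memory longest.} fault at most $\frac{k}{k-h+1}$ times as often as an optimal offline algorithm with room for $h\leq k$ pages, and that no deterministic online algorithm does better. The upper bound extends to all \emph{marking} algorithms~\cite{marking,online} and all \emph{conservative} ones~\cite{young}, CLOCK\footnote{A hand sweeps a circular list of the pages in memory, clearing the reference bits it finds set; the victim is the first page whose bit is already clear. Every request sets its page's bit, and a new page is inserted just behind the hand.} among them. The usual proof cuts the requests into phases of $k$ distinct pages.

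\subsection{Dynamic capacity}
\label{sub:dynamic}

Peserico~\cite{peserico,stacs} let an adversary vary the online algorithm's capacity up to a maximum of $k$, and gave the offline algorithm a fraction $\frac hk$ of the current value. An algorithm with the optimal classic ratio can then fail to be competitive at all. His main theorem \cite[Theorem~4]{peserico} is that marking algorithms, and those he calls dynamically conservative, nevertheless have ratio at most
\begin{equation*}
\rho_{EL}(h,k)=\max_{w\in\{1,\dots,k\}}\frac{w}{w-\lfloor\frac hk(w-1)\rfloor}.
\end{equation*}
He also proves a matching lower bound. Bender et al.~\cite{adaptive} analyse paging in the related cache-adaptive model, with a different notion of resource augmentation.

The only earlier proof of the theorem that we know is Peserico's.\footnote{Theorem numbers and comparisons refer to the arXiv version~\cite{peserico}. Of the conference version~\cite{stacs} we have seen only the abstract.} It classifies each phase by the kind of request that ends it, and adjusts the phase's page count according to its class and to that of its predecessor. It then estimates, from the size of the predecessor, how many of those pages the offline algorithm already holds. The ratio appears only after all phases are summed, the adjustments telescoped and the estimates reindexed. Indeed, \cite{peserico} remarks that the phases cannot be analysed in isolation.

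\subsection{Our results}
\label{sub:results}

We show that they can, if the offline algorithm pays for a page when it leaves memory rather than when it enters. Section~\ref{sec:formal} fixes the model. Section~\ref{sec:good} gives the new proof (theorem~\ref{thm:main}), which relies on the definitions alone. Section~\ref{sec:tight} recalls why the ratio is optimal, and section~\ref{sec:end} concludes.

The ingredients are known. The phases are Peserico's, and shifting a phase by one request is a textbook step~\cite{online} that he also takes. Charging for evictions is customary at fixed capacity; see in particular the count over pairs of phases in \cite[Lemma~3.3]{young}. Peserico himself counts evictions, after shrinking the memory to nothing, in his separate potential-function analysis of random replacement \cite[Theorem~5]{peserico}. Our contribution is the observation that this way of counting removes both the case analysis and the dependence between phases from the main theorem. Theorems~\ref{thm:classic} and~\ref{thm:lower} are included only for completeness; they are Theorems~3 and~6 of~\cite{peserico}, and their proofs follow the ideas given there.

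\section{Some notation and terminology}
\label{sec:formal}

Fix integers $1\leq h\leq k$. Each request in a sequence $\sigma=r_1,\dots,r_n$ is a page, a \emph{growth} ($+$) that raises the capacity by $1$, or a \emph{shrink} ($-$) that lowers it by $1$. We write $m_t$ for the capacity after $r_t$. It starts at $m_0=0$, stays between $0$ and $k$, and is positive whenever a page is requested.

Memory is initially empty, and a page enters it only through a fault. After serving $r_t$, the online algorithm ALG must hold at most $m_t$ pages, including $r_t$ if that is a page. The optimal offline algorithm OPT obeys the same rule with $\lfloor\frac hk m_t\rfloor$ in place of $m_t$.\footnote{As in the proofs of~\cite{peserico}, both limits apply after every request. An instance that lists capacities only at page requests is the special case in which capacity moves monotonically from each to the next. If a page is requested when OPT has capacity $0$, we take OPT's cost to be infinite; a more lenient convention is covered at the end of section~\ref{sec:good}.} Their numbers of faults are $c_{ALG}(\sigma)$ and $c_{OPT}(\sigma)$. The following notions are those of~\cite{peserico}.

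\begin{definition}
ALG has \emph{dynamic $(h,k)$-competitive ratio} at most $\rho$ if $c_{ALG}(\sigma)\leq\rho\cdot c_{OPT}(\sigma)+d$ for some constant $d$ and all $\sigma$.
\end{definition}

\begin{definition}
The \emph{width} of an interval $r_s,\dots,r_t$ is the number of distinct pages it requests. The interval is \emph{short} if $r_s,\dots,r_u$ has width at most $m_u$ for every $u\in\{s,\dots,t\}$.
\end{definition}

\begin{definition}
An algorithm is \emph{dynamically conservative} if its faults on a short interval never outnumber the interval's width. It is \emph{marking} if it marks each page on access, evicts only unmarked pages, and erases the marks exactly when an eviction is required and every page in memory is marked.
\end{definition}

Finally, for every integer $w\geq1$ let
\begin{equation*}
e(w)=w-\Big\lfloor\frac hk(w-1)\Big\rfloor,
\qquad\text{so that}\qquad
\rho_{EL}(h,k)=\max_{1\leq w\leq k}\frac{w}{e(w)}.
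\end{equation*}
We have $e(1)=1$, and $e$ is nondecreasing: since $h\leq k$, the floor grows by at most $1$ when $w$ grows by $1$.

\section{Every phase pays for itself}
\label{sec:good}

Let us first check that the definitions cover the familiar algorithms. The proof of the main theorem does not use this fact.

\begin{theorem}
\label{thm:classic}
Each of LRU, FIFO and CLOCK is dynamically conservative.
\end{theorem}

\begin{proof}
It suffices to show that no page $p$ is loaded and later evicted within one short interval. Suppose it is. A page that was in memory before $p$ was loaded, and has not been requested since, leaves before $p$. For LRU and FIFO this is because it is older. For CLOCK, the hand must reach $p$ twice to evict it, and on each round it reaches the other page first. So when $p$ is evicted, the memory is full of pages requested in the interval, and the current request is a shrink or yet another page. The width then exceeds the capacity, a contradiction.
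\end{proof}

We can now prove the main theorem.

\begin{theorem}
\label{thm:main}
If an online algorithm ALG is marking or dynamically conservative, then for every request sequence $\sigma$
\begin{equation*}
c_{ALG}(\sigma)\leq\rho_{EL}(h,k)\cdot c_{OPT}(\sigma).
\end{equation*}
\end{theorem}

\begin{proof}
Append shrinks until the capacity is $0$; this changes neither cost. Cut the sequence from left to right into \emph{phases}, each a short interval that is as long as possible. (A single request is always short.)

\emph{ALG faults at most $w$ times in a phase of width $w$.} For a dynamically conservative algorithm this is the definition. A marking algorithm erases its marks exactly when the pages requested since the last erasure, the current request included, no longer fit in memory. That is exactly when a new phase begins, so a requested page stays marked, and in memory, to the end of its phase.

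\emph{OPT evicts at least $e(w)$ pages for a phase of width $w\geq1$.} Let the phase be $r_s,\dots,r_{t-1}$. It is not the last one, since $m_{t-1}\geq w>0$. Let $W\geq w$ be the width of $r_s,\dots,r_t$. The phase could not be extended to $r_t$, so $m_t\leq W-1$. OPT holds each of these $W$ pages just after its request, but holds at most $\lfloor\frac hk(W-1)\rfloor$ pages after $r_t$. So, while serving $r_{s+1},\dots,r_t$, it evicts at least
\begin{equation}
\label{eqn:phase}
W-\Big\lfloor\frac hk(W-1)\Big\rfloor=e(W)\geq e(w)\geq\frac{w}{\rho_{EL}(h,k)}
\end{equation}
pages, where the last step uses $w\leq k$.

The intervals $r_{s+1},\dots,r_t$ of different phases are disjoint. Hence OPT makes at least $c_{ALG}(\sigma)/\rho_{EL}(h,k)$ evictions in all. Its memory was initially empty, so it makes at least as many faults.
\end{proof}

The argument applies to each run of a randomized marking or dynamically conservative algorithm, so the bound holds even against an offline adaptive adversary.

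A small example shows why evictions are easier to count than faults. Take $h=k=2$ and the sequence, divided into its phases,
\begin{equation*}
+,\,+,\,a,\,b\quad\big|\quad -,\,a\quad\big|\quad -.
\end{equation*}
LRU faults in the second phase, whereas OPT keeps $a$ and never faults after the first. A count of faults must therefore carry credit from phase to phase. But OPT does evict $a$ at the request that ends the second phase. In general, the faults a phase forces depend on the capacity at its \emph{start}, which is tied to the width of the previous phase. The evictions it forces depend on the capacity at its \emph{end}, which is tied to its own width.

Lastly, one might allow OPT to serve a page at capacity $0$, by faulting on it and evicting it at the start of the next request. Theorem~\ref{thm:main} still holds. The count is affected only when $r_t$ is such a request. In that case $r_t$ is not a page of the phase (or the phase could be extended), and it is the only page OPT holds. So OPT has evicted all $w\geq e(w)$ pages of the phase.

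\section{The ratio is exact}
\label{sec:tight}

No online algorithm improves on theorem~\ref{thm:main}, even if it is told all growths and shrinks in advance.

\begin{theorem}
\label{thm:lower}
An algorithm that does not know future page requests has dynamic $(h,k)$-competitive ratio at least $\rho_{EL}(h,k)$. For randomized algorithms this holds in expectation against an adaptive adversary, even one that must serve the requests online.
\end{theorem}

\begin{proof}
Let $w\leq k$ maximize $w/e(w)$, let $b=\lfloor\frac hk(w-1)\rfloor<h$, and fix $w$ pages. After $w-1$ growths, repeat the following $N$ times: grow to capacity $k$, request one of the $w$ pages that ALG does not hold, and shrink back to $w-1$. Such a page exists because ALG holds at most $w-1$ pages before the request. So ALG faults $N$ times.

The adversary chooses beforehand a uniformly random set $S$ of $b$ of the $w$ pages. It never evicts a page of $S$, and evicts any other page at the shrink following its request. This is feasible, since its capacity is at least $b$ throughout the $N$ rounds and is $h\geq b+1$ at each page request. The requests do not depend on $S$, so each requested page lies outside $S$ with probability $(w-b)/w=1/\rho_{EL}(h,k)$. Hence, for some fixed $S$, the adversary's expected cost is at most $b+N/\rho_{EL}(h,k)$. Let $N\to\infty$.
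\end{proof}

\section{Conclusions}
\label{sec:end}

The optimal bound for paging with dynamic capacity is no harder to prove than the classic one. A phase ends when its pages overflow the online memory. They then overflow the offline memory by at least $e(w)$, and the excess must have been evicted. Whether a shrink or a new page caused the overflow plays no role.

The proof of theorem~\ref{thm:main} also uses little about OPT's capacity. If this is $g(m)$ when ALG's is $m$, where $g(0)=0$ and $g$ has increments in $\{0,1\}$, the same argument applies with $e(w)=w-g(w-1)$. For instance, a fixed handicap $g(m)=\max\{0,m-(k-h)\}$ gives $e(w)=\min\{w,k-h+1\}$, and so the classic bound $\frac{k}{k-h+1}$, however the capacity fluctuates.

\end{document}
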